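\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Bridge trisecting a surface one piece at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meier's theorem that a neatly embedded surface in a compact four-manifold can be put in bridge trisected position with respect to any trisection, with any prescribed braiding of its boundary. The three sectors and then the three arms are treated once each, using a single move. The main point is that a band can be pushed out of one sector without harming the other two as soon as it meets the core surface.
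\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A trisection cuts a four-manifold into three standard parts, so that its topology is recorded by the way the parts meet. Trisections were introduced by Gay and Kirby~\cite{GK}. Meier and Zupan showed that a closed surface can be made standard in all three parts at once, first in the four-sphere~\cite{MZ17} and then in any closed, orientable four-manifold~\cite{MZ18}. Meier~\cite{Mei} extended this to surfaces with boundary. The purpose of this note is to give a short, self-contained proof of the main theorem of~\cite{Mei}.

We first recall enough terminology to state it. A trisection of a compact four-manifold $X$ has three \emph{sectors} $Z_i$, which meet in pairs along three \emph{arms} $H_i$ and all together along a surface $\Sigma$, the \emph{core}. It induces an open-book decomposition of $\partial X$ with binding $\partial\Sigma$. Each sector and each arm carries a height function whose critical points have index at most one. A surface is in \emph{bridge trisected position} if, up to isotopy within each of these six pieces, the only critical points of the height on the surface are minima. Such a surface meets the arms in trivial arcs and the sectors in trivial disks.

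\begin{mainthm}[{Meier~\cite[Theorem~8.1]{Mei}}]
Let $X$ be a compact four-manifold with a trisection $\T$, and let $(B,\pi)$ be the induced open-book decomposition of $Y=\partial X$. Let $\Ff\subset X$ be a neatly embedded surface, and let $\wh\beta$ be any braiding of $\Ll=\partial\Ff$ about $(B,\pi)$. Then $\Ff$ is isotopic to a surface with boundary $\wh\beta$ that is in bridge trisected position with respect to $\T$. If $\Ll=\wh\beta$ to begin with, the isotopy can be chosen to fix $Y$ pointwise.
\end{mainthm}

There are two earlier routes to this result. Meier's, which follows~\cite{MZ17,MZ18}, assembles the trisection into a Morse function on $X$ and gathers the saddles of $\Ff$ in one level, where they appear as bands. The core is then perturbed until the bands lie along it with the surface framing and are dual to a system of bridge disks. A further lemma from~\cite{MZ17} shows that such bands give trivial tangles and trivial disks.

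More recently, Courte, Moussard, Ren, and Zhou~\cite[Theorem~5.1]{CMRZ} established bridge position in all dimensions, in a relative form that covers the present setting. They treat the sectors symmetrically and remove unwanted handles of the submanifold one at a time. Their proof is an induction on dimension, with an inner induction on a lexicographic complexity. A handle is removed from a piece only when the submanifold is in bridge position in the boundary of that piece, so that its exterior there is again multisected and the theorem is available one dimension down. The removal may disturb the lower-dimensional pieces, which are then repaired before the next such step.

Our argument is closest to theirs, and it shares their strategy of pushing handles out of the pieces. The simplification comes from two observations.
\begin{enumerate}
\item A band can be pushed out of one sector without harming the other two, provided only that it meets the core. The core cuts it into rectangles. The two outer rectangles change the neighboring sectors by isotopies, and each inner one contributes a trivial disk. The band may be knotted and twisted, and the tangles to which it is attached may be arbitrary.
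\item The arms can therefore be ignored until the sectors are finished. They are then made trivial by another case of the same move, which harms no other piece.
\end{enumerate}
Thus each piece is treated once. We need no Morse function on $X$, no special position for bands beyond meeting the core, no link exteriors, and no induction on dimension. The move used on the arms is a version of the finger perturbation of~\cite[Section~9.2]{Mei}. Flattening critical points and isotoping across three-balls are classical techniques; see~\cite{KSS} and~\cite[Section~6.2]{GS}.

Section~\ref{sec:prelim} contains the definitions and one elementary lemma. The theorem is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some conventions}

We work in the smooth category and round corners without comment. All isotopies are ambient. A submanifold is \emph{neat} if it meets the ambient boundary transversely and exactly in its own boundary. The compact surface $\Ff$ may be disconnected or non-orientable, and $Y$ may be disconnected or empty. Indices of sectors and arms lie in $\Z_3$. Numbered references to~\cite{Mei} follow the arXiv version of October 2020. The only tools we use are general position, isotopy extension, and elementary Morse theory.

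\subsection{Compressionbodies}

Let $n$ be $3$ or $4$. An $n$--dimensional \emph{compressionbody} is a compact $n$--manifold $W$ whose boundary is divided into two parts, $\partial_-W$ and $\partial_+W$, meeting along their common boundary, the \emph{rim}. It comes with a \emph{height function} $h$ with values in $[0,1]$. This is a Morse function, defined off the rim, that equals $0$ exactly on $\partial_-W$ and $1$ exactly on $\partial_+W$, and whose critical points are interior and have index at most one. Near the rim, $W$ is the product of the rim with a quadrant, and $h$ is the normalized angle in the quadrant. These are the lensed cobordisms of~\cite[Section~2.2]{Mei}.

Gradient-like vector fields for $h$ will always preserve the radius in these quadrants, so that no flow line runs into the rim.

\subsection{Formal definitions}

Let $X=Z_1\cup Z_2\cup Z_3$ be a trisection in the sense of~\cite[Section~2.9]{Mei}, with arms $H_i=Z_{i-1}\cap Z_i$ and core $\Sigma=Z_1\cap Z_2\cap Z_3$. Put $P_i=H_i\cap Y$ and $Y_i=Z_i\cap Y$. We use only the following parts of the definition.
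\begin{itemize}
\item The core is a connected, neat surface. Near it, the trisection is the product of $\Sigma$ with a plane divided by three rays.
\item Each arm is a connected compressionbody with $\partial_-H_i=P_i$ and $\partial_+H_i=\Sigma$.
\item Each sector is a compressionbody with $\partial_-Z_i=Y_i$ and $\partial_+Z_i=H_i\cup_\Sigma H_{i+1}$.
\item The $P_i$ are pages of the open book $(B,\pi)$, where $B=\partial\Sigma$, and $Y_i$ is the union of the pages from $P_i$ to $P_{i+1}$.
\end{itemize}
We call the sectors and arms the \emph{pieces}, and we fix a height function on each. On a sector we take the standard Morse function of~\cite{Mei}, and on an arm we take the standard Morse function turned upside down.

A link in $Y$ is \emph{braided} if it misses $B$ and is transverse to the pages. A \emph{braiding} of $\Ll$ is a braided link isotopic to $\Ll$. We call a neat surface $\Ff$ \emph{generic} if $\partial\Ff$ is braided and $\Ff$ is transverse to the arms and the core. In that case, for each piece $W$, the intersection $S=\Ff\cap W$ has codimension two and is transverse to $\partial_\pm W$ and to the rim. In particular, $h|_S$ has no critical points near $\partial W$. We say that $S$ is \emph{Morse} if it misses the critical points of $h$ and $h|_S$ is a Morse function.

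\begin{definition}\label{def:bridge}
The intersection $S=\Ff\cap W$ is \emph{trivial} if, after an isotopy of $W$ that is the identity near $\partial_-W$, it is Morse and every critical point of $h|_S$ is a local minimum. A generic surface is in \emph{bridge trisected position} if its intersection with each of the six pieces is trivial.
\end{definition}

\begin{remarks}\label{rmk:def}
This is the condition in the introduction of~\cite{Mei}. It also gives the descriptions of trivial tangles and disk-tangles in Sections~2.5 and~2.7 there, for the following reasons.
\begin{enumerate}
\item The isotopy can be taken to fix all of $\partial W$. Its effect on $\partial_+W$ can be undone by a level-preserving isotopy of a collar, and this does not change the critical points.
\item If there are only minima, then $S$ is the disjoint union of a product on $S\cap\partial_-W$ and one ball for each minimum. These components are the \emph{vertical} and \emph{flat} strands of an arm, or patches of a sector. The set $S\cap\partial_-W$ consists of $v$ points or $v$ arcs, where $v$ is the total braid index of $\partial\Ff$. Hence all patches are disks, and each arm contains the same number $b=(|\Ff\cap\Sigma|-v)/2$ of flat strands.
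\item The patches in $Z_i$ are simultaneously boundary parallel. Indeed, the arcs of the braid $\partial\Ff\cap Y_i$ are parallel into $\partial Y_i$ through disjoint disks. Carry these disks up through the levels along with the cross-section of $S$. Just below each critical level of $h$ or $h|_S$, slide them off the finitely many points where a handle or a minimum is about to appear. At a minimum, add a small disk spanning the new circle. The disks sweep out disjoint three-balls between the patches and $\partial Z_i$.
\end{enumerate}
\end{remarks}

\subsection{Pushing across balls}

Let $Q\subset\Int X$ be a three-ball such that $\Ff\cap Q$ is a disk in $\partial Q$. Exchanging this disk for the complementary disk in $\partial Q$ gives a surface $\Ff_Q$, and an isotopy supported near $Q$ carries $\Ff$ to $\Ff_Q$. We call this \emph{pushing across $Q$}.

A \emph{half-ball} in an $n$--dimensional piece $W$ is an $(n-1)$--ball $q\subset W\setminus\partial_-W$ that meets $\partial_+W$ transversely in an $(n-2)$--ball in $\partial q$, its \emph{base}. The closure of the rest of $\partial q$ is its \emph{dome}. Suppose that $S\cap q$ is a codimension-zero submanifold of the dome, possibly empty. We write $S_q$ for the result of exchanging it for the closure of its complement in the dome. If the components of $Q\cap W$ are half-balls, then $\Ff_Q\cap W$ is obtained from $\Ff\cap W$ by making this exchange in each of them.

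\begin{lemma}\label{lem:half}
Let $S\subset W$ be trivial, and let $q$ be a half-ball. Then $S_q$ is trivial in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item The half-ball is disjoint from $S$.
\item The piece is a sector, and $S\cap q$ is a disk in the dome that meets the base in a single arc.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $S_q$ is the disjoint union of $S$ and the dome. Apply the isotopy of Definition~\ref{def:bridge} to $S$, carrying $q$ along. An isotopy supported near $q$ then shrinks $q$ to a small round half-ball in collar coordinates at a point of $\partial_+W$. The height has exactly one critical point on its dome, a minimum.

In case (b), the sphere $\partial q$ is the union of three disks that meet pairwise in arcs: the base, $S\cap q$, and the rest of the dome. Slide the second across $q$ to the third, letting its arc on $\partial_+W$ move across the base. This is an isotopy of $W$, supported near $q$, that carries $S$ to $S_q$.
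\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Here again is the statement to be proved.

\begin{theorem}\label{thm:main}
Let $X$ be a compact four-manifold with a trisection $\T$, and let $(B,\pi)$ be the induced open-book decomposition of $Y=\partial X$. Let $\Ff\subset X$ be a neatly embedded surface, and let $\wh\beta$ be any braiding of $\Ll=\partial\Ff$ about $(B,\pi)$. Then $\Ff$ is isotopic to a surface with boundary $\wh\beta$ that is in bridge trisected position with respect to $\T$. If $\Ll=\wh\beta$ to begin with, the isotopy can be chosen to fix $Y$ pointwise.
\end{theorem}

In the lemmata that follow, $\Ff$ is generic and all isotopies of $X$ are supported in $\Int X$. An isotopy supported in the interior of a piece extends to an isotopy of $X$ that preserves every piece; for an arm, taper it off in a bicollar. Such an extension does not affect triviality in any piece, and we make it without mention.

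The first two lemmata are standard Morse theory within a single $n$--dimensional piece $W$. Put $S=\Ff\cap W$. If $S$ is Morse, we call the critical points of $h|_S$ other than minima its \emph{excess points}. We say that $S$ is \emph{ordered} if it is Morse and its excess points lie at distinct heights, above all minima of $h|_S$ and all critical points of $h$.

\begin{lemma}\label{lem:order}
After an isotopy supported in $\Int W$, the submanifold $S$ is ordered.
\end{lemma}

\begin{proof}
Fix $a<1$ above all critical values of $h$. Choose a gradient-like field $\xi$ for $h$ that is tangent to $S$ on an open neighborhood $U$ of $\partial_-W$. We may take $U$ to be invariant under the backward flow. The descending manifolds of the critical points of $h$ have dimension at most one, and $S$ has codimension two, so by general position they miss $S$. Hence the flow carries the compact set $S\setminus U$ above level $a$ in finite time. Multiply $\xi$ by a cutoff function that vanishes near $\partial W$ and equals one on $\{h\le a\}\setminus U$, and flow $S$ for this length of time. Now $S\cap\{h\le a\}$ is tangent to $\xi$, so it contains no critical points of $h|_S$.

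Perturb $S$ above level $a$ to make it Morse. Join each minimum to level $a$ by an arc along which $h$ strictly decreases. By the same dimension count, these arcs can be chosen to be disjoint and to meet $S$ only at their initial points. Push each minimum down its arc until it is lower than every excess point. This deepens a small bowl and creates no new critical point. A last perturbation separates the heights of the excess points.
\end{proof}

An ordered $S$ with no excess points is trivial. Otherwise, its highest excess point can be removed using a half-ball. Put $N=\Int(\partial_+W)$ and $K=S\cap N$.

\begin{lemma}\label{lem:top}
Suppose that $S$ is ordered and has $k>0$ excess points. After an isotopy supported in $\Int W$, there are a collar $N\times[-2,0]$ of $N=N\times\{0\}$ and an $(n-2)$--ball $R\subset N$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item Either $R$ misses $K$, or $n=4$ and $R$ is a band, that is, a rectangle meeting $K$ exactly in two opposite edges.
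\item The half-ball $q=R\times[-1,0]$ meets $S$ in $(R\times\{-1\})\cup((R\cap K)\times[-1,0])$.
\item The submanifold $S_q$ is ordered and has $k-1$ excess points.
\end{enumerate}
Moreover, $R$ can be replaced by its image under any compactly supported isotopy of $N$ that preserves $K$.
\end{lemma}

\begin{proof}
Above the highest excess point, neither $h$ nor $h|_S$ has a critical point, so the pair $(W,S)$ is a product there. By the Morse lemma, we can flatten $S$ near this point into a level $(n-2)$--ball $R$, which is a cap for a maximum and a band for a saddle. We obtain a collar whose slices are level sets of $h$ and in which $S$ is
\[
(K'\times[-2,-1])\ \cup\ (R\times\{-1\})\ \cup\ (K\times[-1,0]).
\]
Here $K'$ is obtained from $K$ by exchanging $R\cap K$ for the rest of $\partial R$. This gives (1) and (2). The submanifold $S_q$ equals $K'\times[-2,0]$ in the collar and is unchanged below it, which gives (3).

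For the last claim, reparametrize the slices by the given isotopy as the collar coordinate runs from $0$ down to $-1$, and by its final map below that. Since the isotopy preserves $K$, the displayed formula holds in the new collar, with $R$ and $K'$ replaced by their images.
\end{proof}

We now extend these half-balls to three-balls in $X$ and check the effect on the other pieces. By symmetry, it is enough to work near $M=\partial_+Z_1=H_1\cup_\Sigma H_2$. Put $L=\Ff\cap M$, and straighten the corner of $Z_1$ along $\Sigma$. By transversality, there is a vector field near $\Int M$ that points out of $Z_1$ and is tangent to both $\Ff$ and $H_3$. Over any compact part of $\Int M$, its flow gives a bicollar $M\times[-2,2]$ in which $Z_1$ is the negative half, $\Ff$ is $L\times[-2,2]$, and
\[
Z_3=H_1\times[0,2],\qquad Z_2=H_2\times[0,2],\qquad H_3=\Sigma\times[0,2].
\]
We always use the positive half of such a bicollar, but we allow the negative half to be replaced by any other collar of $M$ in $Z_1$.

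Let $R\subset\Int M$ be a rectangle with two opposite edges designated as its \emph{ends}. We call $R$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $R\cap L$ consists of neither, one, or both of the ends;
\item $R$ is transverse to $\Sigma$ and meets it only in arcs parallel to, and disjoint from, the ends; and
\item $R$ meets $\Sigma$ if both ends lie on $L$.
\end{enumerate}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:push}
Let $R$ be admissible, and let $Q=R\times[-1,1]$. Suppose that $\Ff\cap Q$ is a disk, consisting of $(R\cap L)\times[-1,1]$ and possibly the bottom face $R\times\{-1\}$. Then $\Ff_Q$ is generic, and it is trivial in each of the pieces $Z_2$, $Z_3$, and $H_3$ in which $\Ff$ is trivial.
\end{lemma}

\begin{proof}
The ball $Q$ and its boundary are transverse to the arms and the core by (ii), so $\Ff_Q$ is generic. The components of $Q\cap H_3$ are the half-balls $\alpha\times[0,1]$, where $\alpha$ is an arc of $R\cap\Sigma$. They miss $\Ff$, so Lemma~\ref{lem:half}(a) applies to them.

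The core cuts $R$ into smaller rectangles $E$, and the components of $Q\cap Z_2$ and $Q\cap Z_3$ are the balls $E\times[0,1]$. Such a ball meets the boundary of its sector in
\[
(E\times\{0\})\cup((E\cap\Sigma)\times[0,1]).
\]
This is a disk, because $E\cap\Sigma$ consists of at most two opposite edges of $E$. So $E\times[0,1]$ is a half-ball.

By (i) and (iii), the set $E\cap L$ is either empty or a single end $e$ of $R$. In the first case, the half-ball misses $\Ff$. In the second, it meets $\Ff$ in the face $e\times[0,1]$, which lies in the dome and meets the base in the single arc $e\times\{0\}$. The half-balls in a given piece are disjoint, so we can apply Lemma~\ref{lem:half} to them one at a time.
\end{proof}

We apply this first to the sectors, paying no attention to the arms.

\begin{lemma}\label{lem:sector}
For each $i\in\Z_3$, the surface $\Ff$ can be isotoped to a generic surface that is trivial in $Z_i$ and in every sector in which $\Ff$ was trivial.
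\end{lemma}

\begin{proof}
We may take $i=1$ and assume, by Lemma~\ref{lem:order}, that $\Ff\cap Z_1$ is ordered. By induction, it suffices to remove one excess point while keeping $\Ff\cap Z_1$ ordered and preserving triviality in $Z_2$ and $Z_3$.

Take the collar and the disk $R\subset M$ given by Lemma~\ref{lem:top}. We use the last claim of that lemma to make $R$ admissible. If $R$ misses $L$, shrink it to a small rectangle that misses $\Sigma$. If $R$ is a band, let $\gamma$ be its center line, which joins the two edges on $L$. Slide the endpoints of $\gamma$ along $L$ so that they miss $\Sigma$. Since $M\setminus L$ is connected, we can drag an interior subarc of $\gamma$ through $\Sigma$. Make $\gamma$ transverse to $\Sigma$, and narrow $R$ toward $\gamma$.

Now $Q=R\times[-1,1]$ meets $\Ff$ in its bottom face together with $(R\cap L)\times[-1,1]$, and in both cases this is a disk. Pushing across $Q$ removes an excess point from $Z_1$ by Lemma~\ref{lem:top}(3). It preserves triviality in $Z_2$ and $Z_3$ by Lemma~\ref{lem:push}.
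\end{proof}

For the arms we use a rectangle with just one end on $L$, and then no other piece is harmed.

\begin{lemma}\label{lem:arm}
For each $i\in\Z_3$, the surface $\Ff$ can be isotoped to a generic surface that is trivial in $H_i$ and in every piece in which $\Ff$ was trivial.
\end{lemma}

\begin{proof}
As before, take $i=1$, assume that $\Ff\cap H_1$ is ordered, and induct on the number of excess points. Lemma~\ref{lem:top} gives an arc $e\subset\Sigma$ and a half-ball $q=e\times[-1,0]$ in $H_1$ that meets $L$ exactly in $e\times\{-1\}$. Extend $q$ a short way across $\Sigma$ to a rectangle $R=q\cup q'$, where $q'\subset H_2$ is a half-ball disjoint from $L$. Then $R$ is admissible, with one end on $L$.

In a bicollar in which $\Ff=L\times[-2,2]$, the ball $Q=R\times[-1,1]$ meets $\Ff$ in a single face. Since $Q\cap H_1=q$, pushing across $Q$ removes an excess point from $H_1$ and keeps $\Ff\cap H_1$ ordered. It preserves triviality in $Z_2$, $Z_3$, and $H_3$ by Lemma~\ref{lem:push}. It does so in $H_2$ by Lemma~\ref{lem:half}(a), applied to $q'$, and in $Z_1$ by Lemma~\ref{lem:half}(b), applied to $R\times[-1,0]$.
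\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Ll\neq\wh\beta$, extend an isotopy from $\Ll$ to $\wh\beta$ over a collar of $Y$, so that $\partial\Ff=\wh\beta$. All further isotopies will be supported in $\Int X$, which gives the last claim of the theorem.

Because $\wh\beta$ is braided and $\Ff$ is neat, $\Ff$ is already transverse to the arms and the core near $Y$. A small isotopy therefore makes it generic. Apply Lemma~\ref{lem:sector} to $Z_1$, $Z_2$, and $Z_3$ in turn, and then apply Lemma~\ref{lem:arm} to $H_1$, $H_2$, and $H_3$ in turn. The resulting surface is trivial in all six pieces.
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item Condition (iii) cannot be dropped. A band in the interior of $H_1$ would pass intact into $Z_3$, where it could turn a patch into an annulus. A band that crosses the core $m\ge1$ times instead adds $2m$ points to $\Ff\cap\Sigma$ and a total of $m-1$ flat patches to $Z_2$ and $Z_3$.
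\item The proof does not use that $X$ is orientable or that the Heegaard splittings $H_i\cup_\Sigma H_{i+1}$ are standard.
\item Theorem~\ref{thm:main} makes no claim about the numbers of strands and patches, and we have not tried to keep them small. For their relation to a given handle decomposition of a surface in $B^4$, see~\cite[Section~3]{Mei}.
\end{enumerate}
\end{remarks}

\end{document}
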